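\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{Im}

\title{Lattice sums and an elementary determination\\ of the ring of modular forms for $U\oplus U\oplus A_2(-1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem of Dern--Krieg and Nagano for modular forms attached to the lattice $U\oplus U\oplus A_2(-1)$.
The generators come from absolutely convergent sums over lattice vectors.
One count of the zeros of a theta function of one variable shows that they generate, determines the forms with non-trivial character, and proves that the relation of weight $90$ is irreducible.
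The only results on automorphic forms which we quote are classical facts about $SL(2,\mathbb{Z})$.
\end{abstract}

\section*{Introduction}

Our aim is to derive the main theorem of Nagano \cite{N} from the theory of elliptic modular forms.

Consider the even lattice $A=U\oplus U\oplus A_2(-1)$ of signature $(2,4)$.
We fix a connected component $\mathcal{D}^*$ of
$\{Z\in A\otimes\mathbb{C}\mid (Z,Z)=0,\ (Z,\overline{Z})>0\}$.
The isometries of $A$ which preserve $\mathcal{D}^*$ and act trivially on $A^\vee/A$ form the group $\Gamma=\tilde{O}^+(A)$.

\begin{df}
For $k\in\mathbb{Z}$ and a character $\chi$ of $\Gamma$, we write $\mathcal{A}_k(\Gamma,\chi)$ for the space of holomorphic functions $F$ on $\mathcal{D}^*$ with
$$
F(\lambda Z)=\lambda^{-k}F(Z)\quad(\lambda\in\mathbb{C}^*),\qquad F(\gamma Z)=\chi(\gamma)F(Z)\quad(\gamma\in\Gamma).
$$
These are the modular forms of weight $k$ and character $\chi$.
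The sum of these spaces over all $k$ (over even $k$, resp.) is denoted by $\mathcal{A}(\Gamma,\chi)$ ($\mathcal{A}^{\rm ev}(\Gamma,\chi)$, resp.).
\end{df}

In the following theorem, subscripts indicate weights.

\begin{thm}\label{ThmMain} (see Section 4.2)

(1) There are algebraically independent modular forms $t_4,t_6,s_9,t_{10},t_{12}$ such that
$$\mathcal{A}(\Gamma,{\rm id})=\mathbb{C}[t_4,t_6,s_9,t_{10},t_{12}].$$

(2) There is a modular form $s_{45}$ such that $\mathcal{A}(\Gamma,\det)=s_{45}\,\mathcal{A}(\Gamma,{\rm id})$.
Its square is an irreducible polynomial $d_{90}$ of weight $90$ in $t_4,t_6,t_{10},t_{12}$ and $t_{18}=s_9^2$.
Characters other than ${\rm id}$ and $\det$ admit no non-zero modular forms.

(3) Put $s_{54}=s_9s_{45}$. Then
$$
\mathcal{A}^{\rm ev}(\Gamma,{\rm id})=\mathbb{C}[t_4,t_6,t_{10},t_{12},t_{18}],\qquad
\mathcal{A}^{\rm ev}(\Gamma,\det)=s_{54}\,\mathbb{C}[t_4,t_6,t_{10},t_{12},t_{18}],
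$$
and $s_{54}^2=t_{18}d_{90}$ is the defining relation of the ring of all modular forms of even weight.
\end{thm}

The main theorem of \cite{N} consists of (3) and the assertion about $d_{90}$ in (2).
The restriction to even weights is not written there, but it is necessary.
Indeed, $-{\rm id}\notin\Gamma$, and we shall see that $s_9$ is itself a modular form of character ${\rm id}$.
For this reason we treat all weights.

Let us recall the known proofs.
Nagano identifies the modular variety with the parameter space of a family of $K3$ surfaces.
Earlier, Dern--Krieg \cite{DK} had found the generators of weights $4,6,9,10,12,45$ as Hermitian modular forms over $\mathbb{Q}(\sqrt{-3})$, by using Borcherds products and restriction to Siegel modular forms.
The simplest proof of (1) that we know, and the closest to ours, is due to Wang--Williams \cite{WW}.
It extends a method of Aoki \cite{A}, and rests on Wirthm\"uller's structure theorem for weak Jacobi forms \cite{Wir} and on Gritsenko's additive lift \cite{G}.
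The divisor of $s_{45}$ and the factorization of its square then come from a theorem of Wang \cite{W}, which develops an idea of Vinberg and uses the Baily--Borel compactification.
The methods of \cite{WW} and \cite{W} apply to many lattices.
For the lattice $A$, we show that none of these tools is needed (Table 1).
We also do without the Koecher principle and without generators of $\Gamma$, so the Kneser conditions play no role.

\begin{table}[h]
\centering\small
\begin{tabular}{cccc}
\toprule
 & \cite{N} & \cite{WW} and \cite{W} & This Paper\\
\midrule
Construction of forms & Periods of $K3$ surfaces & Additive lift & Lattice sums\\
Generation & Torelli and surjectivity & Wirthm\"uller's theorem & Proposition \ref{PropKey}, $\nu=0$\\
Character $\det$ & Canonical orbibundles & Divisor of the Jacobian & Proposition \ref{PropKey}, $\nu=1$\\
Irreducibility & Explicit discriminant & Baily--Borel theory & Proposition \ref{PropKey}, $\nu=2$\\
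\bottomrule
\end{tabular}
\caption{Ingredients of the proofs}
\end{table}

Several ideas below are borrowed.
Combining the order at the cusp with the symmetry between two modular variables is Aoki's idea \cite{A}, and the removal of leading terms one after another is as in \cite{WW}.
The count of zeros is that of Eichler--Zagier \cite{EZ}.
Taylor coefficients along smaller modular varieties are a standard tool (for example, see \cite{Wil}), and the Jacobian construction is due to Aoki--Ibukiyama \cite{AI}.
Sums over vectors of a fixed norm go back to Zagier \cite{Z1} and Oda \cite{O}.
What we add is the uniform statement of Proposition \ref{PropKey}, and the way in which Section 3 extracts the generators from such sums.

In Section 1, we list the functional equations to be used.
In Section 2, we find the possible initial terms of the Taylor expansion along $\mathbb{H}\times\mathbb{H}$.
In Section 3, we construct modular forms having these initial terms.
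The theorem is deduced in Section 4.

\section{Functional equations on the tube domain}

In this section, we fix coordinates and write down some elements of $\Gamma$.

\subsection{Coordinates}

Let $R=\{r\in\mathbb{Z}^3\mid r_1+r_2+r_3=0\}$ be the root lattice $A_2$, and put $Q(z)=\frac12 z\cdot z$ for $z\in R\otimes\mathbb{C}$.
We realize $A$ as the set of pairs $v=(M,r)$, where $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is an integral matrix and $r\in R$, with $(v,v)=2\det M-2Q(r)$.
Let $\mathcal{H}$ be the convex domain of all $(\tau,\omega,z)\in\mathbb{H}\times\mathbb{H}\times(R\otimes\mathbb{C})$ with $\im\tau\,\im\omega>Q(\im z)$.
As usual, the points of $\mathcal{D}^*$ are written uniquely as $\lambda Z(\tau,\omega,z)$, where $\lambda\in\mathbb{C}^*$, $(\tau,\omega,z)\in\mathcal{H}$ and
$$
Z(\tau,\omega,z)=\left(\begin{pmatrix}\omega&Q(z)-\tau\omega\\-1&\tau\end{pmatrix},z\right).
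$$
Setting $\lambda=1$, we regard modular forms as functions on $\mathcal{H}$. We have
\begin{align}\label{pairing}
(v,Z)=L_M-cQ(z)-r\cdot z,\qquad L_M=c\tau\omega+a\tau+d\omega+b.
\end{align}
We use the coordinates $u,w$ given by $z=(u+w,\,u-w,\,-2u)$.

The group $SL(2,\mathbb{Z})$ is embedded in $\Gamma$ by $(M,r)\mapsto(M\gamma^{-1},r)$.
A function $F$ of weight $k$ is invariant under this subgroup if and only if
\begin{align}\label{SL2}
F\Big(\frac{a\tau+b}{c\tau+d},\ \omega-\frac{cQ(z)}{c\tau+d},\ \frac{z}{c\tau+d}\Big)=(c\tau+d)^kF(\tau,\omega,z)
\quad\text{for all }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\mathbb{Z}).
\end{align}

\subsection{Reflections}

A vector $\delta\in A$ with $(\delta,\delta)=-2$ gives the reflection $\sigma_\delta:v\mapsto v+(v,\delta)\delta$ in $\Gamma$, whose mirror is $\{(\delta,Z)=0\}$.
Let $\Sigma$ be the set of the vectors
$$
\delta_0=\left(\begin{pmatrix}1&0\\0&-1\end{pmatrix},0\right),\qquad
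\delta(a,b,r)=\left(\begin{pmatrix}a&b\\0&0\end{pmatrix},r\right)\quad(a,b\in\mathbb{Z},\ r\in R,\ Q(r)=1).
$$
We have $(\delta_0,Z)=\tau-\omega$, and $\sigma_{\delta_0}$ exchanges $\tau$ and $\omega$.
For $\delta=\delta(a,b,r)$, we have $(\delta,Z)=a\tau+b-r\cdot z$, and $\sigma_\delta$ sends $(\tau,\omega,z)$ to $(\tau,\ \omega+(\delta,Z)a,\ z+(\delta,Z)r)$.
In particular, the vectors $\delta(0,0,r)$ give the transpositions of $z_1,z_2,z_3$.
For $r=(1,-1,0)$, the mirror of $\delta(a,b,r)$ is $\{2w=a\tau+b\}$, and $T_{a,b}=\sigma_{\delta(a,b,r)}\sigma_{\delta(0,0,r)}$ acts by
\begin{align}\label{Tab}
T_{a,b}:(\tau,\omega,u,w)\mapsto(\tau,\ \omega+a(2w+a\tau+b),\ u,\ w+a\tau+b).
\end{align}
Hence $T=T_{1,1}(T_{0,1}T_{1,0})^{-1}$ is the translation $\omega\mapsto\omega+1$.

\begin{df}
For integers $k$ and $\nu\geq0$, let $\mathcal{F}_k^\nu$ be the space of holomorphic functions $F$ on $\mathcal{H}$ which satisfy (\ref{SL2}) and, for every $\delta\in\Sigma$, the following conditions:
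\begin{itemize}
\item[(i)] $F\circ\sigma_\delta=(-1)^\nu F$,
\item[(ii)] $F$ vanishes to order at least $\nu$ along the mirror of $\delta$.
\end{itemize}
\end{df}

Such functions are invariant under $T_{a,b}$ and $T$, and we have $\mathcal{F}_k^\nu\mathcal{F}_{k'}^{\nu'}\subset\mathcal{F}_{k+k'}^{\nu+\nu'}$.

\begin{lem}\label{LemMirror}
The mirrors of the vectors of $\Sigma$ are all equivalent under $\Gamma$.
For any character $\chi$, we have $\mathcal{A}_k(\Gamma,\chi)\subset\mathcal{F}_k^\nu$, where $\nu\in\{0,1\}$ is defined by $\chi(\sigma_{\delta_0})=(-1)^\nu$.
\end{lem}

\begin{proof}
If $(\delta,\delta')=\pm1$, then $\sigma_\delta\sigma_{\delta'}(\delta)=\pm\delta'$.
This applies to $\delta(a,b,r)$ and $\delta(a',b',r')$ whenever $r'\neq\pm r$, and to $\delta_0$ and $\delta(1,0,r)$.
The first assertion follows.
So $\chi(\sigma_\delta)=(-1)^\nu$ for all $\delta\in\Sigma$.
This gives (i), and (i) implies (ii) for $\nu\leq1$.
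Moreover, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in SL(2,\mathbb{Z})$ acts as $\sigma_{\delta_0}T\sigma_{\delta_0}$, a product of eight such reflections.
Its conjugates generate $SL(2,\mathbb{Z})$, so $\chi$ is trivial on this group and (\ref{SL2}) holds.
\end{proof}

\section{Initial terms along $\mathbb{H}\times\mathbb{H}$}

In this section, we prove the key proposition.

Expand a holomorphic function $F\neq0$ on $\mathcal{H}$ near $z=0$ as $\sum f_{p,q}(\tau,\omega)u^pw^q$.
We order the monomials $u^pw^q$ lexicographically, comparing $p$ first.
The first non-zero term $f_{p,q}u^pw^q$ is called the initial term $\ini(F)$, and $u^pw^q$ is called the initial monomial.
Clearly $\ini(FG)=\ini(F)\ini(G)$.

Let $E_4,E_6,\Delta$ be the usual normalized elliptic modular forms, so that $j=E_4^3/\Delta=1728+E_6^2/\Delta$.
We abbreviate $j(\tau),j(\omega)$ to $j,j'$, and set
\begin{gather*}
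X_4=E_4(\tau)E_4(\omega),\qquad X_6=E_6(\tau)E_6(\omega),\qquad X_{12}=\Delta(\tau)\Delta(\omega),\qquad Y=X_{12}(j-j'),\\
X_9=X_{12}\,uw^2,\qquad X_{10}=X_{12}\,w^2,\qquad X_{45}=X_{12}^3Y\,w^3.
\end{gather*}
Then
\begin{align}\label{jj}
X_4^3/X_{12}=jj',\qquad X_6^2/X_{12}=(j-1728)(j'-1728).
\end{align}
These two functions are algebraically independent. Hence no non-zero weighted homogeneous polynomial vanishes at $(X_4,X_6,X_{12})$.
The next lemma is well known.

\begin{lem}\label{LemHH}
Let $f(\tau,\omega)\neq0$ be a modular form of weight $l$ for $SL(2,\mathbb{Z})$ in each variable.
Suppose that $f(\omega,\tau)=(-1)^\nu f(\tau,\omega)$ and that $f$ vanishes to order at least $\nu$ along $\tau=\omega$.
Then $f=Y^\nu P(X_4,X_6,X_{12})$ for a polynomial $P$ of weight $l-12\nu$.
\end{lem}

\begin{proof}
Write $l=4p+6q+12n$ with $p\in\{0,1,2\}$ and $q\in\{0,1\}$.
The forms $E_4^pE_6^q\Delta^nj^i$ $(0\leq i\leq n)$ are a basis in weight $l$.
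So $f$ is $X_4^pX_6^qX_{12}^n$ times a polynomial of degree at most $n$ in each of $j,j'$.
By assumption, this polynomial is $(j-j')^\nu$ times a symmetric one of degree at most $n-\nu$ in each variable.
The latter is a polynomial of total degree at most $n-\nu$ in $jj'$ and $j+j'$, hence also in the two functions (\ref{jj}).
The factor $X_{12}^{n-\nu}$ clears the denominators.
\end{proof}

\begin{prop}\label{PropKey}
If $0\neq F\in\mathcal{F}_k^\nu$, then
$$
\ini(F)=X_{45}^\nu X_{10}^\alpha X_9^\beta\,P(X_4,X_6,X_{12})
$$
for some integers $\alpha,\beta\geq0$ and a polynomial $P$ of weight $k-45\nu-10\alpha-9\beta\geq0$.
\end{prop}

\begin{proof}
First, we determine the shape of the initial monomial.
The symmetric polynomials on $R\otimes\mathbb{C}$ are generated by $Q=w^2+3u^2$ and $C=\frac12z_1z_2z_3=u(w^2-u^2)$.
The difference product of $z_1,z_2,z_3$ is a constant multiple of $V=w(w^2-9u^2)$.
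By (i) and (ii), $F/V^\nu$ is holomorphic and symmetric in $z_1,z_2,z_3$.
So the Taylor series of $F$ is a series in the polynomials $V^\nu Q^\alpha C^\beta$.
Their initial monomials are distinct, and therefore
$$
\ini(F)=f(\tau,\omega)\,u^\beta w^q,\qquad q=2\alpha+2\beta+3\nu,
$$
for some $\alpha,\beta\geq0$.

Next, compare the coefficients of $u^\beta w^q$ in (\ref{SL2}).
The shift of $\omega$ by a multiple of $Q(z)$ affects only later monomials.
So $f$ transforms with weight $k+\beta+q$ in $\tau$.
By (i) and (ii) for $\delta_0$, we have $f(\omega,\tau)=(-1)^\nu f(\tau,\omega)$, and $f$ vanishes to order at least $\nu$ along $\tau=\omega$.

Finally, we bound the order of $f$ at the cusp.
Let $g(\tau,\omega,w)$ be the coefficient of $u^\beta$ in $F$.
By the invariance under $T$ and (\ref{Tab}), we have $g=\sum_{m\in\mathbb{Z}}g_m(\tau,w)e^{2\pi im\omega}$, where $g_m$ is holomorphic on $\mathbb{H}\times\mathbb{C}$ and
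$$
g_m(\tau,w+1)=g_m(\tau,w),\qquad g_m(\tau,w+\tau)=e^{-2\pi im(2w+\tau)}g_m(\tau,w).
$$
By the argument principle, $g_m(\tau,\cdot)$ has exactly $2m$ zeros modulo $\mathbb{Z}+\mathbb{Z}\tau$, unless it vanishes identically.
On the other hand, $g$ vanishes to order $q$ along $w=0$, and by (ii) to order at least $\nu$ along $w=\frac12,\frac\tau2,\frac{\tau+1}2$.
These equations do not involve $\omega$, so every $g_m$ vanishes there to at least the same orders.
Thus $g_m\neq0$ implies $2m\geq q+3\nu$, that is,
$$
m\geq h:=\alpha+\beta+3\nu.
$$
Since $f$ is the coefficient of $w^q$ in $g$, the quotient $f/X_{12}^h$ is holomorphic at the cusp in $\omega$.
By symmetry, it is a modular form in each variable, of weight $k+\beta+q-12h=k-33\nu-10\alpha-9\beta$.
Lemma \ref{LemHH} gives $f=X_{12}^hY^\nu P(X_4,X_6,X_{12})$, which is the assertion.
\end{proof}

\section{Construction of modular forms by lattice sums}

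In this section, we construct modular forms with the initial terms $X_4,X_6,X_9,X_{10}$ and $X_{12}$.

\subsection{The series $G_k$ and $\Omega_k$}

Put $\mu=\frac13(2,-1,-1)\in R^\vee$, and regard it as an element of $A^\vee$. For $k\geq6$, set
$$
G_k(Z)=\sum_{\substack{v\in A-\{0\}\\(v,v)=0}}(v,Z)^{-k},\qquad
\Omega_k(Z)=\sum_{\substack{v\in\mu+A\\(v,v)=4/3}}(v,Z)^{-k}.
$$
For $Z\in\mathcal{D}^*$, the quadratic form $4|(v,Z)|^2/(Z,\overline{Z})-(v,v)$ on $A\otimes\mathbb{R}$ is positive definite.
So $|(v,Z)|\geq{\rm const}\cdot\|v\|$ whenever $(v,v)\geq0$, locally uniformly in $Z$.
Each sum has $O(B^5)$ terms with $\|v\|\leq B$, since the vectors lie on a quadric.
Hence the series converge absolutely and locally uniformly.
The group $\Gamma$ permutes their terms, and so $G_k,\Omega_k\in\mathcal{A}_k(\Gamma,{\rm id})$.

To evaluate them at $z=0$, we use Petersson's formula for the kernel of a Hecke operator (see \cite{Z2}, Theorem 1).
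For even $\kappa\geq4$ and $n\geq1$, it states that
\begin{align}\label{kernel}
\sum_{\det M=n}L_M^{-\kappa}=C_\kappa\,n^{1-\kappa}\sum_\varphi\frac{a_\varphi(n)}{\langle\varphi,\varphi\rangle}\,\varphi(\tau)\varphi(\omega).
\end{align}
Here, $C_\kappa\neq0$ depends only on $\kappa$, and $\varphi=\sum a_\varphi(n)e^{2\pi in\tau}$ runs over the normalized cuspidal eigenforms of weight $\kappa$ for $SL(2,\mathbb{Z})$.
For $\kappa=6,8,10$ there is no such $\varphi$. For $\kappa=12$ ($16$, resp.) there is only $\Delta$ ($E_4\Delta$, resp.).

Let us sum over $M$ for each fixed $r$.
In $\Omega_k$ we have $\det M=Q(r)+\frac23>0$. In $G_k$ we have $\det M=Q(r)$, so only $r=0$ contributes to $G_6$ and $G_8$ at $z=0$.
For $M$ of rank one, $L_M=(m\tau+n)(m'\omega+n')$ with integers $(m,n)\neq(0,0)$ and coprime $m',n'$, uniquely up to a common sign.
Therefore
\begin{align}\label{restr}
G_6|_{z=0}=2\zeta(6)X_6,\qquad G_8|_{z=0}=2\zeta(8)X_4^2,\qquad\Omega_{10}|_{z=0}=0,\qquad\Omega_{12}|_{z=0}\in\mathbb{C}X_{12}.
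\end{align}

\begin{lem}\label{LemNonzero}
The forms $\Omega_9,\Omega_{10},\Omega_{12}$ and $\Omega_{13}$ are not zero.
\end{lem}

\begin{proof}
Let $\rho=e^{2\pi i/3}$.
The map $r\mapsto x=r_1+\rho r_2+\rho^2r_3$ identifies $\mu+R$ with $1+(1-\rho)\mathbb{Z}[\rho]$, and $|x|^2=3Q(r)$.
So the condition $(v,v)=\frac43$ means that $\det M=n$, where $n=(|x|^2+2)/3$.
Writing $z=y(1,\rho,\rho^2)+y'(1,\rho^2,\rho)$, we obtain from (\ref{pairing})
$$
\ell:=(v,Z)=L_M-xy-\overline{x}y'-3cyy'.
$$
Note that $\partial_\tau L_M\cdot\partial_\omega L_M=cL_M+n$. At $z=0$, we have
\begin{align*}
\partial_y^3\,\ell^{-k}&=k(k+1)(k+2)\,x^3L_M^{-k-3},\\
\partial_y\partial_{y'}\,\ell^{-10}&=110|x|^2L_M^{-12}+30cL_M^{-11},\\
\partial_\tau\partial_\omega\,\ell^{-10}&=110nL_M^{-12}+100cL_M^{-11}.
\end{align*}
So, by (\ref{kernel}), each of the functions
$$
\partial_y^3\Omega_9,\qquad(10\partial_y\partial_{y'}-3\partial_\tau\partial_\omega)\Omega_{10},\qquad\Omega_{12},\qquad\partial_y^3\Omega_{13}
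$$
restricts at $z=0$ to a non-zero constant multiple of $S\,\varphi(\tau)\varphi(\omega)$, where
$$
S=\sum_x\psi(x)\,b(n),\qquad b(n)=a_\varphi(n)n^{1-\kappa}.
$$
Here, $(\psi,\kappa)$ is $(x^3,12)$, $(\frac17(9|x|^2-2),12)$, $(1,12)$ and $(x^3,16)$, respectively.
In every case, $x=1,\rho,\rho^2$ contribute $3$ to $S$, and $|\psi(x)|\leq|x|^3$ for the other $x$.
If $N(m)$ denotes the number of ideals of $\mathbb{Z}[\rho]$ of norm $m$, it follows that
$$
|S/3-1|\leq\sum_{n\geq2}N(3n-2)\,(3n-2)^{3/2}\,|b(n)|.
$$

We have $N(4)=1$, $N(7)=2$ and $N(10)=0$.
The pair $(a_\varphi(2),a_\varphi(3))$ is $(-24,252)$ for $\Delta$ and $(216,-3348)$ for $E_4\Delta$. So $|b(2)|\leq24/2^{11}$ and $|b(3)|\leq252/3^{11}$.
For $n\geq5$, we use the trivial bound $|a_\varphi(n)|\leq n^{\kappa/2-1}\sum_{d|n}d$, obtained by evaluating the Hecke operator at a maximum point of $(\im\tau)^{\kappa/2}|\varphi(\tau)|$.
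By multiplicativity, one checks that $\sum_{d|n}d\leq n^{3/2}$ for $n\geq3$ and that $N(m)\leq\sqrt{m}$.
Hence the $n$-th term is at most $(3n)^2n^{-9/2}$, and
$$
|S/3-1|\leq\frac{8\cdot24}{2^{11}}+\frac{2\cdot7^{3/2}\cdot252}{3^{11}}+9\int_4^\infty\xi^{-5/2}d\xi<0.1+0.06+0.75<1.
$$
Thus $S\neq0$.
\end{proof}

\subsection{The five generators}

\begin{prop}\label{PropGen}
There are modular forms $t_4,t_6,s_9,t_{10},t_{12}$ of character ${\rm id}$ whose initial terms are $X_4,X_6,X_9,X_{10},X_{12}$, respectively.
\end{prop}

\begin{proof}
We apply Proposition \ref{PropKey} with $\nu=0$ to the forms of Lemma \ref{LemNonzero}.
Up to a constant factor, the only possible initial term in weight $9$ ($13$, resp.) is $X_9$ ($X_4X_9$, resp.).
In weight $10$, it is $X_{10}$ or $X_4X_6$, and (\ref{restr}) excludes the latter for $\Omega_{10}$.
In weight $12$, we must have $\alpha=\beta=0$, so $\ini(\Omega_{12})$ is given by (\ref{restr}).
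Hence suitable constant multiples $t_6,t_8,s_9,t_{10},t_{12},s_{13}$ of $G_6,G_8,\Omega_9,\Omega_{10},\Omega_{12},\Omega_{13}$ have the initial terms
$$X_6,\quad X_4^2,\quad X_9,\quad X_{10},\quad X_{12},\quad X_4X_9.$$

It remains to find $t_4$.
The forms $s_{13}^2$ and $t_8s_9^2$ of weight $26$ have the same initial term $X_4^2X_9^2$.
If their difference were non-zero, its initial monomial would come after $u^2w^4$.
In Proposition \ref{PropKey}, this means $\beta\geq3$, or $\beta=2$ and $\alpha\geq1$.
Both cases require weight at least $27$.
Therefore $(s_{13}/s_9)^2=t_8$.
So $t_4=s_{13}/s_9$ is locally bounded, and it is holomorphic by Riemann's extension theorem.
Its initial term is $X_4$.
\end{proof}

\section{Determination of the ring}

In this section, we construct $s_{45}$ and complete the proof.

\subsection{The form of weight $45$}

Let $\Theta$ be the residue of $dZ_1\wedge\cdots\wedge dZ_6/(Z,Z)$ on $\mathcal{D}^*$, where $Z_1,\ldots,Z_6$ are linear coordinates of $A\otimes\mathbb{C}$.
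This holomorphic $5$-form has no zeros.
It is multiplied by $\det\gamma$ under $\gamma\in\Gamma$, and by $\lambda^4$ under $\lambda\in\mathbb{C}^*$.
Hence the equation
$$
dt_4\wedge dt_6\wedge ds_9\wedge dt_{10}\wedge dt_{12}=J\,\Theta
$$
defines a modular form $J$ of character $\det$ and weight $4+6+9+10+12+4=45$.

\begin{lem}\label{LemJac}
A constant multiple $s_{45}$ of $J$ has the initial term $X_{45}$.
\end{lem}

\begin{proof}
By Proposition \ref{PropKey} with $\nu=1$, it suffices to show that $J\neq0$.
Form the Jacobian determinant of the five generators with the derivations $\partial_\lambda,\partial_\tau,\partial_\omega,u\partial_u,w\partial_w$.
These derivations do not change the exponents of a term $f_{p,q}u^pw^q$.
So the $uw^4$-term of the determinant is the same determinant for the five functions $\lambda^{-k}X_k$ $(k=4,6,9,10,12)$.
Where $w\neq0$, the values of these functions determine $\{j,j'\}$ by (\ref{jj}). Once $\tau$ and $\omega$ are chosen, they determine $\lambda,w,u$ up to finitely many choices.
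Thus they define a holomorphic map with countable fibres, and the Jacobian determinant of such a map is not identically zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{ThmF}
The forms $t_4,t_6,s_9,t_{10},t_{12}$ are algebraically independent. For every $\nu\geq0$,
$$
\bigoplus_{k\in\mathbb{Z}}\mathcal{F}_k^\nu=s_{45}^\nu\,\mathbb{C}[t_4,t_6,s_9,t_{10},t_{12}].
$$
\end{thm}

\begin{proof}
By Proposition \ref{PropGen} and Lemma \ref{LemJac}, for any weighted homogeneous polynomial $P\neq0$, we have
\begin{align}\label{match}
\ini\big(s_{45}^\nu t_{10}^\alpha s_9^\beta P(t_4,t_6,t_{12})\big)=X_{45}^\nu X_{10}^\alpha X_9^\beta P(X_4,X_6,X_{12}).
\end{align}
Different pairs $(\alpha,\beta)$ give different initial monomials. This proves the algebraic independence.

The inclusion $\supset$ is clear.
Conversely, let $0\neq F\in\mathcal{F}_k^\nu$.
By Proposition \ref{PropKey}, one of the forms in (\ref{match}) has the same weight and the same initial term as $F$.
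Subtracting it, we obtain zero or an element of $\mathcal{F}_k^\nu$ with a later initial monomial.
Only finitely many pairs $(\alpha,\beta)$ satisfy $10\alpha+9\beta\leq k$, so we reach zero after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemma \ref{LemMirror} and Theorem \ref{ThmF}, a non-zero modular form of any character lies in $s_{45}^\nu\mathbb{C}[t_4,t_6,s_9,t_{10},t_{12}]$ with $\nu\in\{0,1\}$.
Its character is then $\det^\nu$.
This proves (1) and (2), apart from the assertion about $s_{45}^2$.

Among the five generators, only $s_9$ has odd weight.
So a polynomial in them of even (odd, resp.) weight is a polynomial in $t_4,t_6,t_{10},t_{12},t_{18}$ ($s_9$ times such a polynomial, resp.).
This shows that $s_{45}^2$ is a polynomial $d_{90}$ in these forms, and it proves (3).

Finally, decompose $d_{90}$ into irreducible factors in $\mathbb{C}[t_4,t_6,s_9,t_{10},t_{12}]$.
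The factors are weighted homogeneous, so they are modular forms of character ${\rm id}$.
Since $s_{45}$ vanishes on the connected manifold $\{\tau=\omega\}$, so does one of the factors, say $P$.
Being symmetric in $\tau$ and $\omega$, the form $P$ vanishes there to order at least $2$.
By Lemma \ref{LemMirror}, the same holds along the mirror of every $\delta\in\Sigma$.
Thus $P\in\mathcal{F}_k^2$ for some $k$, and Theorem \ref{ThmF} shows that $d_{90}=s_{45}^2$ divides $P$.
Hence $d_{90}$ is irreducible in $\mathbb{C}[t_4,t_6,s_9,t_{10},t_{12}]$, and a fortiori in $\mathbb{C}[t_4,t_6,t_{10},t_{12},t_{18}]$.
\end{proof}

\begin{rem}
The generators are not unique. In \cite{N}, they are chosen to be the five coefficients of a Weierstrass equation of $K3$ surfaces.
To recover this interpretation, one needs only the following properties of the period mapping, which we have neither used nor reproved.
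It is a holomorphic map to $\mathcal{D}^*/\pm\Gamma$, defined outside a subspace of codimension $3$ in the space $\mathbb{C}^5$ of coefficients. It is homogeneous of degree $-1$ for the weights $4,6,10,12,18$, and its image has an interior point.
By Hartogs's theorem, it therefore induces a graded injection of $\mathcal{A}^{\rm ev}(\Gamma,{\rm id})$ into the polynomial ring in the coefficients.
By Theorem \ref{ThmMain}, the two rings have the same dimension in each weight, so this injection is an isomorphism.
We do not compute this change of generators, or the coefficients of $d_{90}$.
\end{rem}

\end{document}
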